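\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{propA}{Proposition~A {\rm(Prop.\,\ref{P:A})}}
\newtheorem*{propB}{Proposition~B {\rm(Prop.\,\ref{P:B})}}
\newtheorem*{propC}{Proposition~C {\rm(Prop.\,\ref{P:C})}}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\inv{^{-1}}
\newcommand\Int[1]{\mathrm{Int}(#1)}
\newcommand\EG[1]{\mathrm{U_{gp}}(#1)}
\newcommand\av{\underline{a}}
\newcommand\bv{\underline{b}}
\newcommand\tta{\mathtt{a}}
\newcommand\ttb{\mathtt{b}}
\newcommand\ttp{\mathtt{p}}

\title[Multifraction reduction: cones over graphs]{Multifraction reduction: The case of cones over graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

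\begin{document}

\begin{abstract}
Dehornoy and Wehrung showed that multifraction reduction in a gcd-monoid can be semi-convergent without being convergent, and that semi-convergence can first fail at any prescribed even depth, failure at depth two meaning that the monoid embeds in no group. We give a short self-contained proof of these results. For the interval monoid of the cone over a finite graph, we show that reduction is $p$-semi-convergent exactly when $p$ is less than twice the girth of the graph. This covers all cases except depths four and two, which are obtained from depth six by adding one and two relations.
\end{abstract}

\maketitle

\section{Introduction}

Multifraction reduction, due to Dehornoy~\cite{D1, D2}, rewrites alternating products $a_1 a_2\inv a_3 \cdots$ of elements of a gcd-monoid in order to recognize those that represent~$1$ in the enveloping group. It is \emph{convergent} if every product leads to a single irreducible one, and \emph{semi-convergent} if the products that represent~$1$ can all be reduced to trivial ones. Semi-convergence was introduced in~\cite{D2}, and conjectured there for Artin--Tits monoids. Its restriction to products of at most $p$~terms is called \emph{$p$-semi-convergence}.

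Dehornoy and Wehrung~\cite{DW} separated these properties by means of the following three results, of which this note gives a simpler proof. The monoids are explicit, finitely presented, and noetherian.

\begin{propA}
Reduction is semi-convergent, but not convergent, for some gcd-monoid~$M_A$.
\end{propA}

\begin{propB}
Some gcd-monoid~$M_B$ does not embed into its enveloping group, and reduction is not $2$-semi-convergent for it.
\end{propB}

\begin{propC}
For each even $n \ge 4$, some gcd-monoid~$M_{C,n}$ has the property that reduction is $p$-semi-convergent for all $p < n$, even or odd, and is not $n$-semi-convergent. The monoid~$M_{C,4}$ embeds into its enveloping group, in which one element is represented by two different irreducible fractions.
\end{propC}

All the examples come from the cone over a graph~$L$. The cone makes every cycle of~$L$ represent~$1$ in the group, yet it gives reduction no way of shortening the cycle. On the other hand, an irreducible closed path cannot use the apex. So semi-convergence first fails at twice the girth of~$L$ (Proposition~\ref{P:Girth}). Taking an edge for~$L$ gives Proposition~A, and taking a cycle gives Proposition~C for $n \ge 6$. Adding one relation to the example of depth six gives depth four, and adding a second one gives Proposition~B.

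The proofs in~\cite{DW} use a gcd criterion for arbitrary posets, a well-founded ordering of multifractions, a morphism into a free product, and a case analysis of the loops in a necklace of diamonds. They also quote the $3$-Ore criterion of~\cite{D1} for Proposition~A, and the theory of spindles of~\cite{W} for Proposition~B. None of this is needed below, where every result used is proved.

Several ingredients are borrowed. Interval monoids, their embedding into a free group, and the idea of studying closed zigzags come from~\cite{DW, W}, and the underlying normal form goes back to Higgins~\cite{H}. That face posets of simplicial complexes yield gcd-monoids is shown in~\cite[Sec.\,7]{W}. The non-overlapping argument of Lemma~\ref{L:Square}(i) is used by Edwardes and Heath~\cite{EH} for Malcev's non-embeddable monoids; those monoids lack lcms on one side, so they do not give Proposition~B. Finally, our~$M_B$ is the monoid of~\cite{DW}, and our~$M_A$ is the opposite of theirs. What is new is the family~$M_{C,n}$, the girth criterion, and the derivation of the three propositions from one construction.

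Section~\ref{S:Red} recalls reduction, and Section~\ref{S:Mon} introduces the monoids. Proposition~B is proved in Section~\ref{S:Embed}, the girth criterion in Section~\ref{S:Semi}, and Propositions~A and~C in Section~\ref{S:Ex}.

\section{Multifraction reduction}\label{S:Red}

The definitions and facts of this section are from~\cite{D1, D2}.

\subsection{Gcd-monoids and multifractions}

A \emph{gcd-monoid} is a cancellative monoid with no invertible element other than~$1$, in which every pair of elements has a greatest common left divisor and a greatest common right divisor. All our monoids are \emph{graded}: they carry an additive length $a \mapsto |a| \in \mathbb{N}$ that vanishes only at~$1$. In particular, they are noetherian. The enveloping group of~$M$ is denoted by~$\EG{M}$.

A \emph{multifraction} of \emph{depth}~$n$ on~$M$ is a sequence $\av = (a_1, \dots, a_n)$ in~$M$ whose positions, or \emph{levels}, are alternately declared positive and negative. If level~$1$ is positive, we write it $a_1 / \cdots / a_n$, and it represents $a_1 a_2\inv a_3 \cdots$ in~$\EG{M}$. Otherwise we write it $/a_1 / \cdots / a_n$, and it represents $a_1\inv a_2 a_3\inv \cdots$. It is \emph{unital} if it represents~$1$, and \emph{trivial} if all its entries are~$1$.

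\subsection{Reduction}

Let $M$ be a gcd-monoid, let $1 \le i < n$, and let $x \in M \setminus \{1\}$. If level~$i$ is positive, the rule~$R_{i,x}$ transforms~$\av$ into~$\bv$ when we have
\[
\begin{array}{llll}
\text{for $i = 1$:} & & b_1 x = a_1, & b_2 x = a_2,\\
\text{for $i \ge 2$:} & b_{i-1} = x' a_{i-1}, & b_i x = x' a_i = \text{left lcm of $x$ and $a_i$}, & b_{i+1} x = a_{i+1},
\end{array}
\]
for some~$x'$, the other entries being unchanged. If level~$i$ is negative, all products are reversed and the right lcm is used. Accordingly, \emph{divisor} and \emph{multiple} will mean right divisor and left multiple at a positive level, and left divisor and right multiple at a negative level. The rules preserve the depth and the element represented. A multifraction to which no rule applies is \emph{irreducible}.

Reduction is \emph{convergent} if each multifraction reduces, in finitely many steps, to exactly one irreducible multifraction. It is \emph{$p$-semi-convergent} if each unital multifraction of depth at most~$p$ reduces to a trivial one, and \emph{semi-convergent} if this holds for all~$p$.

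\begin{lemm}\label{L:Basic}
Let $M$ be a graded gcd-monoid.

\textup{(i)} For $i \ge 2$, the rule~$R_{i,x}$ applies to~$\av$ if and only if $x$ divides~$a_{i+1}$ and has a common multiple with~$a_i$. For every $i \ge 1$, it applies if $x$ divides both~$a_i$ and~$a_{i+1}$.

\textup{(ii)} Reduction is $p$-semi-convergent if and only if all irreducible unital multifractions of depth at most~$p$ are trivial.

\textup{(iii)} If $M$ embeds into a group, then reduction is $3$-semi-convergent.
\end{lemm}

\begin{proof}
(i) It suffices to see that a common multiple of minimal length is an lcm. Its gcd with any other common multiple is again a common multiple, hence is equal to it.

(ii) The rule~$R_{i,x}$ shortens~$a_{i+1}$ and fixes the later entries, so it decreases $(|a_n|, \dots, |a_1|)$ lexicographically. Thus every multifraction reduces to an irreducible one, and the claim follows.

(iii) Let $\av$ be irreducible and unital, of depth at most~$3$, with missing entries read as~$1$. Then $a_2 = a_3 a_1$ or $a_2 = a_1 a_3$ holds in~$M$, according to the sign of level~$1$. Irreducibility at level~$1$ gives $a_1 = 1$, and then irreducibility at level~$2$ gives $a_2 = a_3 = 1$.
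\end{proof}

\section{Monoids of simplicial complexes}\label{S:Mon}

\subsection{Square presentations}

One lemma provides the gcds in all our examples.

\begin{defi}
A \emph{square presentation} has an alphabet made of two disjoint sets~$X, Y$, and relations of the form $xy = x'y'$ with $x \ne x'$ in~$X$ and $y \ne y'$ in~$Y$. We require that two different relations share neither a side, nor the pair~$\{x, x'\}$, nor the pair~$\{y, y'\}$.
\end{defi}

Note that deleting relations from a square presentation leaves a square presentation.

\begin{lemm}\label{L:Square}
Let $M$ be a monoid given by a square presentation.

\textup{(i)} The factors of a word that are sides of relations are pairwise disjoint. The equivalent words are obtained by switching some of these factors to the opposite side.

\textup{(ii)} If two distinct letters left divide an element~$a$, they begin the two sides of a relation, and every word for~$a$ begins with one of these sides. The same holds on the right. In particular, distinct letters of~$X$ have no common left multiple.

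\textup{(iii)} The monoid~$M$ is a graded gcd-monoid.
\end{lemm}

\begin{proof}
Two factors that lie in~$XY$ cannot overlap, and applying a relation does not change which positions carry a letter of~$X$. So these factors evolve independently, and each has at most two forms. This proves~(i), and (ii) follows.

Word length is a grading, so $1$ is the only invertible element. Switching a factor changes its first letter. Hence, by~(i), a common first letter can be cancelled from two equivalent words, and $M$ is left cancellative.

We construct a left gcd of~$a$ and~$b$ by induction on~$|a|$. If no letter left divides both, it is~$1$. Otherwise, there is a common left divisor $z \ne 1$ that is comparable, for left divisibility, with every common left divisor. Indeed, if a single letter left divides both~$a$ and~$b$, take that letter. If two letters $x, x'$ do, take $z = xy = x'y'$, given by the unique relation with first letters~$x, x'$; by~(ii), every word for~$a$ or~$b$ begins with one of its sides. Now write $a = za'$ and $b = zb'$. If $d$ is a left gcd of~$a'$ and~$b'$, then $zd$ is a left gcd of~$a$ and~$b$. The arguments on the right are symmetric.
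\end{proof}

\subsection{Intervals}

By a \emph{complex} we mean a finite simplicial complex of dimension at most two. We view it as the set of its nonempty faces (vertices, edges, and triangles), and we write $u$, $uv$, $uvw$ for $\{u\}$, $\{u,v\}$, $\{u,v,w\}$.

\begin{defi}
For a complex~$K$, let $X$ consist of the symbols~$[v, e]$ with $v$ a vertex of the edge~$e$, and let $Y$ consist of the symbols~$[e, t]$ with $e$ an edge of the triangle~$t$. The monoid~$\Int{K}$ is generated by $X \cup Y$, with one relation
\begin{equation}\label{E:Corner}
[v, uv]\,[uv, t] = [v, vw]\,[vw, t]
\end{equation}
for each triangle $t = uvw$ and each vertex~$v$ of~$t$.
\end{defi}

Write $[v, t]$ for the element~\eqref{E:Corner}, and put $[\sigma, \sigma] = 1$. Then $[\rho, \sigma][\sigma, \tau] = [\rho, \tau]$ holds for all faces $\rho \subseteq \sigma \subseteq \tau$; thus $\Int{K}$ is the interval monoid of the poset~$(K, \subseteq)$ in the sense of~\cite{DW}. By merging adjacent factors, we can write every element in \emph{normal form}, that is, as
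\begin{equation}\label{E:NF}
[\sigma_1, \tau_1] \cdots [\sigma_r, \tau_r] \quad \text{with $\sigma_k \subsetneq \tau_k$ and $\tau_k \ne \sigma_{k+1}$ for all~$k$.}
\end{equation}

\begin{lemm}\label{L:Free}
The presentation of~$\Int{K}$ is a square presentation, and the formula $\phi([\sigma, \tau]) = \sigma\inv \tau$ defines an embedding~$\phi$ of~$\Int{K}$ into the free group based on~$K$.
\end{lemm}

\begin{proof}
One recovers $v$ and~$t$ from either side of~\eqref{E:Corner}, from its two first letters, and from its two last letters. The map~$\phi$ respects~\eqref{E:Corner}. It sends~\eqref{E:NF} to the freely reduced word $\sigma_1\inv \tau_1 \cdots \sigma_r\inv \tau_r$, from which \eqref{E:NF} can be read off.
\end{proof}

\subsection{Cones}\label{SS:Cones}

Let $L$ be a finite simple graph, viewed as a complex. The \emph{cone}~$\widehat{L}$ consists of the faces~$\sigma$ of~$L$, a new vertex~$c$, and the faces $\sigma \cup \{c\}$. For a cycle $v_1, \dots, v_k$ in~$L$, with indices modulo~$k$, we put
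\[
e_i = v_i v_{i+1}, \qquad \tta_i = [v_i, e_i], \qquad \ttb_i = [v_{i+1}, e_i].
\]

\begin{lemm}\label{L:Cycle}
In the enveloping group of~$\Int{\widehat{L}}$, we have
\begin{equation}\label{E:Cycle}
\tta_1 \ttb_1\inv\, \tta_2 \ttb_2\inv \cdots \tta_k \ttb_k\inv = 1.
\end{equation}
\end{lemm}

\begin{proof}
Put $g_i = [v_i, cv_i]\,[c, cv_i]\inv$. Then $g_i = [v_i, t]\,[c, t]\inv$ holds for every triangle~$t$ containing the edge~$cv_i$. With $t = cv_iv_{i+1}$, we find $\tta_i \ttb_i\inv = [v_i, t]\,[v_{i+1}, t]\inv = g_i g_{i+1}\inv$, so the product telescopes.
\end{proof}

\section{Embedding into the enveloping group}\label{S:Embed}

Let $S$ be the boundary of a tetrahedron. It consists of the cone over a cycle $v_1, v_2, v_3$ and the triangle~$v_1v_2v_3$. So its presentation is that of the cone, together with three letters $\ttp_i = [e_i, v_1v_2v_3]$ and three relations
\begin{equation}\label{E:Three}
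\ttb_1 \ttp_1 = \tta_2 \ttp_2, \qquad \ttb_2 \ttp_2 = \tta_3 \ttp_3, \qquad \ttb_3 \ttp_3 = \tta_1 \ttp_1.
\end{equation}

\begin{prop}\label{P:B}
Let $M_B$ be presented like~$\Int{S}$, but without the last relation of~\eqref{E:Three}. Then $M_B$ is a noetherian gcd-monoid that does not embed into~$\EG{M_B}$, and reduction is not $2$-semi-convergent for~$M_B$.
\end{prop}

\begin{proof}
By Lemmas~\ref{L:Square} and~\ref{L:Free}, $M_B$ is a graded gcd-monoid. The relations of the cone are present, so \eqref{E:Cycle} holds in~$\EG{M_B}$ with $k = 3$. Substituting $\ttb_1\inv \tta_2 = \ttp_1 \ttp_2\inv$ and $\ttb_2\inv \tta_3 = \ttp_2 \ttp_3\inv$ turns it into $(\tta_1 \ttp_1)(\ttb_3 \ttp_3)\inv = 1$. But no relation of~$M_B$ applies to the words $\tta_1 \ttp_1$ and~$\ttb_3 \ttp_3$. So they represent distinct elements of~$M_B$, with no nontrivial common right divisor, and the unital multifraction $\tta_1 \ttp_1 / \ttb_3 \ttp_3$ is irreducible.
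\end{proof}

\section{Semi-convergence for cones}\label{S:Semi}

\subsection{Tight zigzags}

A \emph{zigzag} of length $m \ge 1$ in a complex is a sequence of faces $\sigma_0, \dots, \sigma_m$ related by strict inclusions of alternating directions. It is \emph{closed} if $\sigma_m = \sigma_0$. An index~$j$ with $0 < j < m$ is a \emph{peak} if $\sigma_j$ contains its two neighbours, and a \emph{valley} otherwise.

\begin{defi}
A zigzag is \emph{tight} if it satisfies the following conditions:
\begin{itemize}
\item[(T1)] $\sigma_j = \sigma_{j-1} \cup \sigma_{j+1}$ at each peak, and $\sigma_j = \sigma_{j-1} \cap \sigma_{j+1}$ at each valley;
\item[(T2)] at each peak $j \ge 2$, we have $\sigma_j = \sigma_{j+1} \cup \{v\}$ for every $v \in \sigma_{j-1}$;
\item[(T3)] at each valley $j \ge 2$, the set $\sigma_{j-1} \cup \{v\}$ is a face for no $v \in \sigma_{j+1} \setminus \sigma_j$.
\end{itemize}
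\end{defi}

\begin{lemm}\label{L:Zigzag}
If a nontrivial multifraction~$\av$ of depth~$p$ on~$\Int{K}$ is unital and irreducible, then $K$ has a closed tight zigzag of length at most~$p$.
\end{lemm}

\begin{proof}
For $2 \le i < p$, the equality $a_i = 1$ implies $a_{i+1} = 1$, as otherwise $R_{i, a_{i+1}}$ would apply. So the nontrivial entries are consecutive. Write them in normal form. Read a positive entry as a sequence of upward steps $\sigma \to \tau$, one for each factor~$[\sigma, \tau]$, and read a negative entry backwards, as a sequence of downward steps $\tau \to \sigma$.

Cut the whole sequence of steps into maximal runs in which each step starts where the previous one ends. Say that the $k$th run goes from~$\alpha_k$ to~$\beta_k$. Since $\av$ is unital, applying~$\phi$ gives
\[
\alpha_1\inv \beta_1\, \alpha_2\inv \beta_2 \cdots \alpha_r\inv \beta_r = 1
\]
in the free group. Maximality gives $\beta_k \ne \alpha_{k+1}$, so $\alpha_k = \beta_k$ must hold for some~$k$. Let $\sigma_0 \to \cdots \to \sigma_m = \sigma_0$ be such a closed run.

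By~\eqref{E:NF}, consecutive steps of a run never belong to the same entry. So the $m$~steps come from $m$~consecutive entries, and we have a closed zigzag with $m \le p$. Fix~$j$ with $0 < j < m$. The step $\sigma_{j-1} \to \sigma_j$ is the last step of some entry~$a_i$, and the step $\sigma_j \to \sigma_{j+1}$ is the first step of~$a_{i+1}$. For $j \ge 2$, the former is also the first step of~$a_i$, hence is all of~$a_i$, and we have $i \ge 2$. We now apply Lemma~\ref{L:Basic}(i) at level~$i$.

Suppose that $j$ is a peak, so that level~$i$ is positive. Then $[\sigma_{j-1} \cup \sigma_{j+1}, \sigma_j]$ right divides $a_i$ and~$a_{i+1}$, so it is~$1$, which gives~(T1). Let $j \ge 2$ and $v \in \sigma_{j-1}$. Then $x = [\sigma_{j+1} \cup \{v\}, \sigma_j]$ right divides~$a_{i+1}$, and $[v, \sigma_j]$ is a common left multiple of~$x$ and $a_i = [\sigma_{j-1}, \sigma_j]$. Hence $x = 1$, which is~(T2).

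Suppose that $j$ is a valley, so that level~$i$ is negative. Then $[\sigma_j, \sigma_{j-1} \cap \sigma_{j+1}]$ left divides $a_i$ and~$a_{i+1}$, so it is~$1$, which gives~(T1). Let $j \ge 2$ and $v \in \sigma_{j+1} \setminus \sigma_j$. Then $x = [\sigma_j, \sigma_j \cup \{v\}]$ is a nontrivial left divisor of~$a_{i+1}$. If $\sigma_{j-1} \cup \{v\}$ were a face, $[\sigma_j, \sigma_{j-1} \cup \{v\}]$ would be a common right multiple of~$x$ and $a_i = [\sigma_j, \sigma_{j-1}]$. This gives~(T3).
\end{proof}

\subsection{Avoiding the apex}

We use one property of the cone: adding~$c$ to a face always yields a face.

\begin{lemm}\label{L:Apex}
A closed tight zigzag in~$\widehat{L}$ lies in~$L$.
\end{lemm}

\begin{proof}
Let $\sigma_0, \dots, \sigma_m$ be such a zigzag. Clearly $m \ge 2$. By~(T1), the faces $\sigma_0$ and~$\sigma_2$ are incomparable, so $\sigma_m = \sigma_0$ forces $m \ge 4$. Let $j \in \{2, 3\}$ be a valley. By~(T1) again,
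\begin{equation}\label{E:Start}
\sigma_0, \dots, \sigma_j \ \subseteq\ \sigma_0 \cup \sigma_j.
\end{equation}

Assume $c \in \sigma_j$. We cannot have $\sigma_0 \subseteq \sigma_{j+1}$, since \eqref{E:Start} would then give $\sigma_{j-1} \subseteq \sigma_{j+1}$, against~(T3) at~$j$. So $m$ is neither $j+1$ nor $j+2$. Thus $j+1$ is a peak and $j+2$ is a valley. Now (T2) gives $\sigma_{j+1} = \sigma_{j+2} \cup \{c\}$. Therefore the face $\sigma_{j+3} \cup \{c\}$ contains both $\sigma_{j+1}$ and~$\sigma_{j+3}$, against~(T3) at~$j+2$.

Hence $c \notin \sigma_j$. By~(T3), the vertex~$c$ cannot be gained on leaving a valley of index at least~$2$. So $c$ lies in none of $\sigma_j, \dots, \sigma_m = \sigma_0$ and, by~\eqref{E:Start}, in no face of the zigzag.
\end{proof}

\subsection{The girth criterion}

The \emph{girth} of a graph is the least length of a cycle, and is infinite if there is no cycle.

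\begin{prop}\label{P:Girth}
Let $L$ be a finite simple graph of girth~$g$. Then $\Int{\widehat{L}}$ is a noetherian gcd-monoid, for which reduction is $p$-semi-convergent if and only if $p < 2g$.
\end{prop}

\begin{proof}
The monoid is a graded gcd-monoid by Lemmas~\ref{L:Square} and~\ref{L:Free}.

If reduction is not $p$-semi-convergent, then Lemmas~\ref{L:Basic}(ii), \ref{L:Zigzag}, and~\ref{L:Apex} provide a closed tight zigzag of length at most~$p$ that lies in~$L$. This is a closed walk in the graph obtained from~$L$ by subdividing each edge once, and by~(T1) it never turns back. So it contains a cycle of the subdivided graph, whence $p \ge 2g$.

Conversely, assume that $g$ is finite. A cycle of length~$g$ gives the multifraction $\tta_1 / \ttb_1 / \cdots / \tta_g / \ttb_g$ of depth~$2g$, which is unital by Lemma~\ref{L:Cycle}. Its entries are letters, so a rule could apply only if two adjacent entries had a common multiple. By Lemma~\ref{L:Square}(ii), $\tta_i$ and~$\ttb_i$ have no common left multiple, being distinct letters of~$X$. By the same lemma, $\ttb_i$ and~$\tta_{i+1}$ have no common right multiple, since $e_i \cup e_{i+1}$ is not a triangle of~$\widehat{L}$. So the multifraction is irreducible.
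\end{proof}

\section{Examples and counter-examples}\label{S:Ex}

\subsection{Semi-convergence without convergence}

The cone over one edge suffices.

\begin{prop}\label{P:A}
Let $M_A = \Int{K}$, where $K$ consists of a triangle $t = uvw$ and its faces. Then $M_A$ is a noetherian gcd-monoid, and reduction for~$M_A$ is semi-convergent but not convergent.
\end{prop}

\begin{proof}
As $K$ is the cone over a graph with no cycle, Proposition~\ref{P:Girth} gives everything but the failure of convergence. Consider $\av = /1/[uv, t]/[w, t]$. We have $[w, t] = [w, uw][uw, t]$, and the left lcm of $[uv, t]$ and~$[uw, t]$ is~$[u, t]$. So $R_{2, [uw, t]}$ applies to~$\av$ and, symmetrically, so does~$R_{2, [vw, t]}$. The results are
\[
/[u, uv]/[u, uw]/[w, uw] \qquad \text{and} \qquad /[v, uv]/[v, vw]/[w, vw].
\]
In each of them, the entries are distinct letters of~$X$. Hence the first two have no nontrivial common divisor, and the last two have no common left multiple. So $\av$ reduces to two different irreducible multifractions.
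\end{proof}

\begin{rema}
Reversing the product of a monoid and exchanging the signs of the levels preserves both reduction and unitality. Proposition~\ref{P:A} therefore also holds for the opposite of~$M_A$, which is the example of~\cite{DW}.
\end{rema}

\subsection{First failure at a prescribed depth}

For even $n \ge 6$, let $M_{C,n}$ be~$\Int{\widehat{L}}$, where $L$ is a cycle of length~$n/2$. Let $M_{C,4}$ be obtained from the presentation of~$M_{C,6}$ by adding two letters $\ttp_1, \ttp_2$ and the relation $\ttb_1 \ttp_1 = \tta_2 \ttp_2$.

\begin{prop}\label{P:C}
For each even $n \ge 4$, the monoid~$M_{C,n}$ is a noetherian gcd-monoid, for which reduction is $p$-semi-convergent if and only if $p < n$. Moreover, $M_{C,4}$ embeds into its enveloping group, and the irreducible fractions $\tta_1 \ttp_1 / \ttb_2 \ttp_2$ and $\ttb_3 / \tta_3$ represent the same element of that group.
\end{prop}

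\begin{proof}
For $n \ge 6$, this is Proposition~\ref{P:Girth}.

The presentation of~$M_{C,4}$ is that of~$\Int{S}$ with $\ttp_3$ and the last two relations of~\eqref{E:Three} deleted. It is a square presentation, so $M_{C,4}$ is a graded gcd-monoid. By Lemma~\ref{L:Square}(i), if two words without~$\ttp_3$ are equivalent in~$\Int{S}$, they differ by switching disjoint factors. No switch uses a deleted relation, since each of these involves~$\ttp_3$. So $M_{C,4}$ embeds into~$\Int{S}$, hence into a group by Lemma~\ref{L:Free}, hence into its enveloping group. By Lemma~\ref{L:Basic}(iii), reduction is $3$-semi-convergent.

Substituting $\ttb_1\inv \tta_2 = \ttp_1 \ttp_2\inv$ in~\eqref{E:Cycle} shows that
\[
\tta_1 \ttp_1 / \ttb_2 \ttp_2 / \tta_3 / \ttb_3
\]
is unital, so the two fractions of the statement represent the same element. No relation of~$M_{C,4}$ applies to $\tta_1 \ttp_1$ or~$\ttb_2 \ttp_2$, so these elements have no nontrivial common right divisor. No relation has first letters $\ttb_2$ and~$\tta_3$, so $\ttb_2 \ttp_2$ and~$\tta_3$ have no common right multiple. Finally, $\tta_3$ and~$\ttb_3$ are distinct letters of~$X$, so they have no common left multiple. Hence the two fractions and the displayed multifraction are irreducible, and reduction is not $4$-semi-convergent.
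\end{proof}

\end{document}
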